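\documentclass[reprint,aps,prd,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Early-Universe and Laboratory Constraints on Covariant Canonical Gauge Theory of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformation parameter $g_1$ of Covariant Canonical Gauge Gravity (CCGG) has been constrained by low-redshift cosmology only at the level of $10^{114}$. Much stronger limits are derived here analytically. The CCGG-Friedman model is reduced to a single equation, which yields bounds on the Hubble rate throughout the past. The quadratic term does not generate primordial inflation for either sign of $g_1$, and the light elements require $-2\times10^{88}<g_1<10^{91}$. The complete field equations, including that of the connection, are then solved in the weak-field limit. At every momentum transfer the quadratic term acts as a contact interaction between stress-energy tensors. Diphoton data from the LHC give the tree-level limit $|g_1|<5.6\times10^{58}$ at $95\%$ CL, an improvement by $55$ orders of magnitude. The variant of the theory with a torsion-squared term is constrained as well.
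\end{abstract}
\maketitle

\section{Introduction}
Dark energy and inflation enter the standard cosmological model as separate ingredients. Gauge theories of gravity offer the prospect of obtaining both from the geometry of space-time. Covariant Canonical Gauge Gravity (CCGG) \cite{Struckmeier} is such a theory. It adds to the Einstein-Cartan action the square of the Riemann-Cartan tensor, with a dimensionless coefficient $g_1$.

Vasak, Kirsch and Struckmeier \cite{Vasak} constructed a Friedman model for CCGG and explored it numerically. Benisty, Vasak, Kirsch and Struckmeier \cite{Benisty} fitted it to supernovae, cosmic chronometers and baryon acoustic oscillations, and reported
\begin{equation}\label{old}
g_1=(-0.26\pm1.54)\times10^{114}.
\end{equation}
They left open whether the model supplies inflation and whether early-universe data would favour it. Later studies added a torsion-squared term and used values near $g_1=4\times10^{119}$ to account for dark energy \cite{Venn,Kirsch}. The weak-field limit of CCGG has been considered for torsion coupled to fermions \cite{Denk}. We know of no published limit stronger than Eq.~(\ref{old}).

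In this paper $g_1$ is bounded in two independent ways, summarized in Table~\ref{tab:res}. After recalling the formulation we control the model of Refs.~\cite{Vasak,Benisty} at all redshifts. We then solve the complete linearized theory, and compare both results with published measurements. No new fit or simulation is involved.

\begin{table}[b]
\begin{tabular}{lll}\hline\hline
Equations & Data & Constraint\\ \hline
Friedman model & low $z$ \cite{Benisty} & $|g_1|\lesssim3\times10^{114}$\\
Friedman model & $^4$He, D & $-2\times10^{88}<g_1<10^{91}$\\
complete, $g_3=0$ & $\gamma\gamma\to\gamma\gamma$ & $|g_1|<9\times10^{60}$\\
complete, $g_3=0$ & $pp\to\gamma\gamma$ & $|g_1|<5.6\times10^{58}$\\
complete, $g_3\neq0$ & Newton's law & $\kappa g_3g_1\lesssim1.4\times10^{60}$\\ \hline\hline
\end{tabular}
\caption{\it The previous limit and those derived here. The assumptions behind each new entry are stated in Sec.~\ref{sec:probes}.}\label{tab:res}
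\end{table}

\section{The CCGG Formulation}
We use the signature $(-,+,+,+)$, $\hbar=c=1$, and $\kappa=8\pi G=M_P^{-2}$ with $M_P=2.435\times10^{18}$ GeV. The independent fields are the vierbein and a metric compatible spin connection. The gravitational Lagrangian is
\begin{equation}\label{action}
\mathcal L=\frac{R-2\lambda_0}{2\kappa}-\frac{g_1}{4}R_{ab\mu\nu}R^{ab\mu\nu}+\frac{g_3}{2}S_{\lambda\mu\nu}S^{\lambda\mu\nu},
\end{equation}
where $S^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{[\mu\nu]}$ is the torsion. The couplings are normalized as in Ref.~\cite{Venn}. The theory of Ref.~\cite{Benisty} has $g_3=0$, and its vierbein equation has the symmetric part
\begin{equation}\label{field}
\begin{split}
&G_{(\mu\nu)}+\lambda_0g_{\mu\nu}-\kappa g_1Q_{\mu\nu}=\kappa T_{(\mu\nu)},\\
&Q_{\mu\nu}=R_{\alpha\beta\gamma\mu}R^{\alpha\beta\gamma}{}_\nu-\tfrac14g_{\mu\nu}R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}.
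\end{split}
\end{equation}

The Friedman model of Refs.~\cite{Vasak,Benisty} is a reduction of this theory. It evaluates Eq.~(\ref{field}) with the Levi-Civita curvature and represents torsion by the replacement $\lambda_0\to\Lambda(t)$. The function $\Lambda(t)$ is fixed by conservation of matter, and the connection equation is not imposed. Section~\ref{sec:frw} treats this model as it stands. Section~\ref{sec:weak} uses all the equations that follow from Eq.~(\ref{action}).

\section{The CCGG-Friedman universe}\label{sec:frw}
\subsection{Homogeneous solution}
Let $K$ be the spatial curvature parameter, and put $X=H^2+K/a^2$ and $A=\ddot a/a$. The time-time component and the trace of the reduced equation are
\begin{subequations}\label{frw}
\begin{align}
X-\kappa g_1(X^2-A^2)&=\tfrac13(\kappa\rho+\Lambda),\\
6(X+A)&=\kappa(\rho-3p)+4\Lambda .
\end{align}
\end{subequations}
Here $\rho$ and $p$ refer to matter and radiation. We introduce
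\begin{equation}
\begin{gathered}
u=\tfrac12(X+A),\quad B=\tfrac12(X-A),\quad \gamma=4\kappa g_1,\\
y=1-\gamma u,\quad \xi=\kappa^2g_1(\rho+p),\quad v=\xi/y^2 .
\end{gathered}
\end{equation}
Since $X^2-A^2=4uB$, eliminating $\Lambda$ from Eqs.~(\ref{frw}) gives $By=\kappa(\rho+p)/4$. Hence
\begin{equation}\label{X}
\gamma B=\xi/y,\qquad \gamma X=1-y+\xi/y .
\end{equation}

A prime denotes $d/dN$ with $N=\ln a$. The definition of $X$ implies $X'=-4B$. With
\begin{equation}
\delta=1-3\,dp/d\rho,\qquad W=a^4(\rho+p),
\end{equation}
conservation of matter gives $W'=\delta W$ and $\xi'=(\delta-4)\xi$. Differentiating Eq.~(\ref{X}) we find
\begin{equation}\label{y}
(\ln y)'=\frac{\delta v}{1+v}.
\end{equation}
For dust and radiation, Eqs.~(\ref{X}) and (\ref{y}) are the Hubble function and the equation for $f(a)$ of Refs.~\cite{Vasak,Benisty}, with $\Omega_g=1/(\gamma H_0^2)$. The variable $v$ obeys the closed equation
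\begin{equation}\label{v}
(\ln|v|)'=-4+\delta\,\frac{1-v}{1+v}.
\end{equation}
Equation~(\ref{y}), together with $A=u-B$, also gives
\begin{subequations}
\begin{align}
(\ln a^4B)'&=\frac{\delta}{1+v},\label{B}\\
A'&=B\left(4-\frac{2\delta}{1+v}\right),\label{A}\\
(X-\kappa\rho/3)'&=\kappa(\rho+p)(1-1/y).\label{diff}
\end{align}
\end{subequations}

For constant $\delta$, and away from the fixed point of Eq.~(\ref{v}), the solution is
\begin{equation}
y\propto|4-\delta+(4+\delta)v|^{-\delta/(4+\delta)},\quad vy^2\propto a^{\delta-4}.
\end{equation}
At $\delta=1$ this solves the model with dust, dark energy and curvature in parametric form.

\subsection{Global analysis}
We make two assumptions. First, $\delta$ is continuous with $0<\delta\le1$, as in the standard thermal history. Second, $0\le A<X$ today. In terms of the deceleration parameter this reads $0\le-q_0<1-\Omega_K$, which the fits of Ref.~\cite{Benisty} satisfy with $q_0\simeq-0.57$. The size of $g_1$ is unrestricted. The bouncing solutions of Ref.~\cite{Vasak} have $y<0$ and violate the second assumption.

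\emph{Under these assumptions $X(a)$ exists for all $0<a\le1$ and has the following properties.}

(i) \emph{If $g_1>0$, then $\ddot a/a$ increases strictly with $a$, and $a^4X$ has a positive finite limit as $a\to0$. Moreover $X-\kappa\rho/3$ is at least its present value, and for $N_1<N_2\le0$}
\begin{equation}\label{pos}
a_1^4X_1\ge\frac{\kappa W_2}{4}\exp\left(-\int_{N_1}^{N_2}\frac{d\ln W}{1+\xi}\right).
\end{equation}

(ii) \emph{If $g_1<0$, then $X-\kappa\rho/3$ is at most its present value, and}
\begin{equation}\label{neg}
F(|\xi|)\le|\gamma|X\le|\gamma|X_0+\tfrac43F(|\xi|),
\end{equation}
\emph{where $F(r)=r$ for $r\le1$ and $F(r)=2\sqrt r-1$ for $r\ge1$.}

To prove this, note that the second assumption means $0<B_0\le u_0$. Therefore $y_0=\kappa(\rho_0+p_0)/4B_0$ is positive.

Let $g_1>0$. Then $y_0<1$ and $v_0>0$. For $v>0$ the right side of Eq.~(\ref{v}) lies between $-5$ and $-3$, so $v$ exists and stays positive for all $N\le0$. By Eq.~(\ref{y}), $0<y<1$ throughout the past. It follows that $0<u<1/\gamma$, $X>B>0$ and $v>\xi$.

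Equation~(\ref{A}) now gives $A'>2B>0$, and Eq.~(\ref{diff}) gives the statement on $X-\kappa\rho/3$. Since $v\ge v_0e^{-3N}$, the right side of Eq.~(\ref{B}) is integrable at $N=-\infty$. As $u$ is bounded, $a^4X=a^4(B+u)$ has a positive finite limit. Finally we integrate Eq.~(\ref{B}) from $N_1$ to $N_2$, using $v>\xi$, $\delta\,dN=d\ln W$ and $a_2^4B_2\ge\kappa W_2/4$. The result is Eq.~(\ref{pos}).

Let $g_1<0$. Then $y_0=1+|\gamma|u_0>1$ and $v_0=-|\gamma|B_0/y_0\in(-1,0)$. On a bounded interval of $N$ we have $\delta\ge\delta_*>0$. By Eq.~(\ref{v}), $|v|$ decreases toward the past whenever it exceeds $(4-\delta_*)/(4+\delta_*)$. Thus $v$ stays away from $-1$, the right side of Eq.~(\ref{v}) stays bounded, and the solution continues to all $N\le0$ with $-1<v<0$. Equation~(\ref{y}) gives $y>1$, and Eq.~(\ref{diff}) gives the first statement of (ii).

The lower bound in Eq.~(\ref{neg}) is the minimum of $|\gamma|X=y-1+|\xi|/y$ over $y\ge1$. For the upper bound we use $y>\max(1,\sqrt{|\xi|})$, which gives
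\begin{equation}
|\gamma|B\le\min(|\xi|,\sqrt{|\xi|})=-\frac{F'}{4-\delta}\le-\frac{F'}{3},
\end{equation}
where $F'=dF(|\xi|)/dN$. Integrating $X'=-4B$ completes the proof.

\subsection{Absence of inflation}
For $g_1>0$, property (i) shows that $\ddot a$ changes sign exactly once. The present acceleration is the only one, and the universe starts with $a\propto t^{1/2}$.

For $g_1<0$ accelerated phases can occur, but they are weak. The function $F(r)/\sqrt r$ is increasing, and $a^2\sqrt{|\xi|}\propto\sqrt W$. Equation~(\ref{neg}) therefore implies, for $a_1<a_2$,
\begin{equation}
a_2^2(X_2-X_0)\le\tfrac43\sqrt{W_2/W_1}\;a_1^2X_1 .
\end{equation}
A plasma with conserved entropy has $W\propto g_s^{-1/3}$, where $g_s$ counts its degrees of freedom. With the Standard Model content $W$ grows by a factor of about $2.6$ over the whole radiation era. In a flat universe $aH$ can then grow by at most $(4/3)^{1/2}\,2.6^{1/4}<1.5$ during that era. Inflation requires a factor of order $e^{60}$.

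\section{The weak-field limit}\label{sec:weak}
\subsection{General solution}
We return to Eq.~(\ref{action}), set $\lambda_0=0$, and expand about flat space. The spin-projection method is that of Sezgin and van Nieuwenhuizen \cite{Sezgin}. The weak-field limit of Poincar\'e gauge theory goes back to Hayashi and Shirafuji \cite{Hayashi}, and a two-metric description of its spin-2 sector is given in Ref.~\cite{Damour}. We derive the response for the CCGG couplings in full, since the limits depend on its exact momentum dependence.

Write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, choose a symmetric vierbein, and split the connection into its Levi-Civita part and the contortion $k_{ab\mu}$. The source is a conserved symmetric tensor $T_{\mu\nu}$ with no coupling to torsion, such as that of a gauge field or an unpolarized fluid.

At momentum $q$ the quadratic action is block diagonal in spin and parity. With $\theta_{\mu\nu}=\eta_{\mu\nu}-q_\mu q_\nu/q^2$, a symmetric transverse tensor splits into the parts
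\begin{equation}
T^{(0)}_{\mu\nu}=\tfrac13\theta_{\mu\nu}T,\qquad T^{(2)}_{\mu\nu}=T_{\mu\nu}-T^{(0)}_{\mu\nu},
\end{equation}
which have $J^P=0^+$ and $2^+$. The longitudinal parts of $h$ are pure gauge. The $24$ components of $k$ contain $2^\pm$ and $0^\pm$ once each and $1^\pm$ twice each. Only the $2^+$ and $0^+$ blocks have a source, so the others are solved by zero. In those two blocks
\begin{equation}\label{k}
k_{ab\mu}=\tfrac12(\partial_b\chi_{a\mu}-\partial_a\chi_{b\mu}),
\end{equation}
with $\chi$ symmetric and transverse. The full connection is thus the linearized Levi-Civita connection of $h+\chi$.

Up to a divergence, the curvature scalar is its Riemannian value plus $k^a{}_{ca}k^{cb}{}_b-k^a{}_{cb}k^{cb}{}_a$. By Eq.~(\ref{k}) this addition equals $\frac14[\partial_\lambda\chi_{\mu\nu}\partial^\lambda\chi^{\mu\nu}-(\partial\chi^\mu{}_\mu)^2]$, which is minus the Fierz-Pauli form. Let $h_s^2$ denote the square of the spin-$s$ part of $h$, and set $c_2=1$, $c_0=-2$. The three invariants become
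\begin{subequations}
\begin{align}
\sqrt{-g}\,R&\to-\tfrac14q^2\textstyle\sum_sc_s(h_s^2-\chi_s^2),\\
R_{ab\mu\nu}R^{ab\mu\nu}&\to q^4\textstyle\sum_s(h_s+\chi_s)^2,\\
S_{\lambda\mu\nu}S^{\lambda\mu\nu}&\to\tfrac18q^2\textstyle\sum_s\chi_s^2 .
\end{align}
\end{subequations}
With $\zeta=\kappa g_3$ and $d_s=c_s+\zeta/2$, the Lagrangian of each block is
\begin{equation}
\begin{split}
\mathcal L_s={}&-\frac{q^2}{8\kappa}\left[c_sh_s^2-d_s\chi_s^2+2\kappa g_1q^2(h_s+\chi_s)^2\right]\\
&+\tfrac12h_s\cdot T^{(s)} .
\end{split}
\end{equation}
Its field equations are
\begin{equation}
\begin{gathered}
2\kappa g_1q^2(h_s+\chi_s)=d_s\chi_s,\\
c_sh_s+d_s\chi_s=2\kappa T^{(s)}/q^2 .
\end{gathered}
\end{equation}
They are solved by
\begin{equation}\label{sol}
\chi_s=\frac{4\kappa^2g_1T^{(s)}}{c_sd_s+\zeta\kappa g_1q^2},\quad
h_s=\frac{2\kappa T^{(s)}}{c_sq^2}-\frac{d_s}{c_s}\chi_s .
\end{equation}
The first term of $h_s$ is the result of General Relativity (GR).

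\subsection{With $g_3=0$}
For $\zeta=0$ the momentum dependence cancels from $\chi$, leaving $\chi=4\kappa^2g_1(T^{(2)}+\frac14T^{(0)})$. Terms proportional to $q_\mu q_\nu$ are pure gauge in $h$ and drop out of Eq.~(\ref{k}). Therefore
\begin{equation}\label{local}
\begin{split}
\chi_{\mu\nu}&=4\kappa^2g_1\left(T_{\mu\nu}-\tfrac14\eta_{\mu\nu}T\right),\\
h_{\mu\nu}&=h^{\rm GR}_{\mu\nu}-\chi_{\mu\nu}.
\end{split}
\end{equation}
The induced torsion vanishes outside the source, so at this order it cannot affect an orbiting gyroscope.

Inserting the solution into the action gives $\frac14h_{\mu\nu}T^{\mu\nu}$. This is graviton exchange plus
\begin{equation}\label{contact}
\mathcal L_{\rm int}=-\frac{g_1}{M_P^4}\left(T_{\mu\nu}T^{\mu\nu}-\tfrac14T^2\right).
\end{equation}
As a check, the same term arises at first order in $g_1$ from the Gauss-Bonnet identity and Einstein's equation. That argument needs $\kappa|g_1q^2|\ll1$, which for $g_1=10^{58}$ restricts it to momenta below about $0.02$ eV. Equation~(\ref{sol}) shows that Eq.~(\ref{contact}) is the exact tree-level exchange at all $q$. This is what makes collider data applicable.

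Contact interactions have been used to constrain Palatini and Born-Infeld gravity \cite{Flanagan,Latorre,Beltran}, and we borrow that idea.

\subsection{With $g_3\neq0$}
Equation~(\ref{sol}) now has poles at $q^2=-m_s^2$, with
\begin{equation}\label{mass}
m_2^2=\frac{2+\zeta}{2\zeta\kappa g_1},\qquad m_0^2=\frac{4-\zeta}{\zeta\kappa g_1}.
\end{equation}
Apart from the degenerate values $\zeta=-2$ and $4$, neither pole is tachyonic if and only if
\begin{equation}\label{stable}
-2<\zeta<4,\qquad\zeta g_1>0 .
\end{equation}
For a static mass $M$, with $h_{00}=-2\Phi$ and $h_{ij}=-2\Psi\delta_{ij}$, we obtain
\begin{subequations}\label{pot}
\begin{align}
\Phi&=-\frac{GM}{r}\left(1+\alpha_2e^{-m_2r}+\alpha_0e^{-m_0r}\right),\\
\Psi&=-\frac{GM}{r}\left(1+\tfrac12\alpha_2e^{-m_2r}-\alpha_0e^{-m_0r}\right),
\end{align}
\end{subequations}
where $\alpha_2=-4(2+\zeta)/3\zeta$ and $\alpha_0=-(4-\zeta)/3\zeta$. At distances shorter than both ranges, $\Phi=4GM/\zeta r$ and $\Psi/\Phi\to0$.

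\section{Cosmological and Laboratory Probes}\label{sec:probes}
\subsection{Dataset}
For \textbf{primordial helium} we use the measurement $Y_p=0.2458\pm0.0013$ and the standard prediction $Y_p=0.2467\pm0.0002$ quoted in Ref.~\cite{LBT}. Under a constant rescaling $H=sH_{\rm GR}$ at fixed baryon-to-photon ratio, nucleosynthesis codes give $Y_p\propto s^{0.70}$ and ${\rm D/H}\propto s^{1.9}$ \cite{Fields}. The observed \textbf{deuterium} abundance, $(2.55\pm0.03)\times10^{-5}$, agrees with the standard prediction \cite{Fields}.

For \textbf{diphoton production} we use the CMS search at $13$ TeV with $138$ fb$^{-1}$ \cite{CMS}. It constrains the interaction $\pm4T_{\mu\nu}T^{\mu\nu}/M_S^4$ (Hewett's convention, see Ref.~\cite{Giudice}). At $95\%$ CL it finds $M_S>7.1$ TeV for one sign and $M_S>8.3$ TeV for the other.

For \textbf{light-by-light scattering}, CMS and TOTEM \cite{TOTEM} constrain $\zeta_1(F_{\mu\nu}F^{\mu\nu})^2+\zeta_2\,{\rm tr}F^4$. They obtain $|\zeta_2|<0.15$ TeV$^{-4}$ at $\zeta_1=0$.

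\textbf{Tests of Newton's law} exclude a Yukawa force of gravitational strength from the range $\lambda_*=38.6\,\mu$m \cite{Lee} up to planetary distances \cite{Adelberger}. The Cassini experiment gives $|\Psi/\Phi-1|<10^{-4}$ near the Sun \cite{Bertotti}.

\subsection{Nucleosynthesis}
Here we work in the model of Sec.~\ref{sec:frw}, with the usual semi-analytic approximations \cite{Bernstein}. Neutrinos decouple instantaneously, and the neutrons that survive to $T_D\simeq0.07$ MeV end up in helium. The terms $X_0$ and $K/a^2$ are negligible compared with $H_{\rm GR}^2=\kappa\rho/3$, so the result does not depend on $\Omega_K$.

\emph{Expansion rate.} Let $\bar m=m_e/T$. The entropy of the $e^\pm$ pairs, relative to its massless value, is
\begin{equation}
\sigma=\frac{90\bar m^3}{7\pi^4}\sum_{n\ge1}\frac{(-1)^{n+1}}{n}K_3(n\bar m),
\end{equation}
where $K_j$ are modified Bessel functions. Conservation of entropy gives $b\equiv T/T_\nu=[11/(4+7\sigma)]^{1/3}$ and
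\begin{equation}
\rho+p=\frac{\pi^2}{90}T_\nu^4(21+22b).
\end{equation}
Since $aT_\nu$ is constant, we choose units in which $W=21+22b$. Thus $W=43$ before annihilation. Later values are listed in Table~\ref{tab:th}.

\begin{table}[t]
\begin{tabular}{cccccc}\hline\hline
$\bar m$ & $T$ [MeV] & $\sigma$ & $b$ & $W$ & $\xi/g_1$\\ \hline
2 & 0.2555 & 0.669 & 1.0821 & 44.81 & $4.34\times10^{-88}$\\
5 & 0.1022 & 0.137 & 1.3044 & 49.70 & $5.84\times10^{-90}$\\
10 & 0.0511 & 0.0036 & 1.3981 & 51.76 & $2.88\times10^{-91}$\\ \hline\hline
\end{tabular}
\caption{\it The plasma during $e^\pm$ annihilation.}\label{tab:th}
\end{table}

Put $T_c=m_e/2$. At this temperature
\begin{equation}
\rho-3p=\frac{2m_e^3T}{\pi^2}\sum_{n\ge1}\frac{(-1)^{n+1}}{n}K_1(2n)=0.217\,T^4,
\end{equation}
so that $\frac43a^4\rho=45.71$ in the same units. Since $a^4\rho$ increases with time, it is smaller for $T>T_c$.

Suppose $g_1\ge10^{91}$. We apply Eq.~(\ref{pos}) with $N_2$ at $\bar m=10$ and split the integral at $\bar m=5$. Because $\xi$ decreases with time, the integral is at most
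\begin{equation}
\frac{\ln(49.70/43)}{59}+\frac{\ln(51.76/49.70)}{3.88}<0.013 .
\end{equation}
Between neutrino decoupling and $T_c$ we therefore have
\begin{equation}\label{fast}
\frac{H^2}{H_{\rm GR}^2}\ge\frac{51.76}{45.71}\,e^{-0.013}>1.117 .
\end{equation}
Below $T_c$, property (i) gives $H\ge H_{\rm GR}$.

Suppose instead $g_1\le-2\times10^{88}$. Then $|\xi|>8.6$ for $T\ge T_c$. Equation~(\ref{neg}) and $\rho+p\le\frac43\rho$ give
\begin{equation}\label{slow}
\frac{H^2}{H_{\rm GR}^2}\le\frac{4F(|\xi|)}{3|\xi|}<0.8 .
\end{equation}
Below $T_c$, property (ii) gives $H\le H_{\rm GR}$.

\emph{Helium yield.} These changes of $H$ are not constant in time, so the published scaling cannot be applied directly. We use a comparison argument. The neutron fraction obeys
\begin{equation}
x'=\frac{\Gamma}{H}(x_{\rm eq}-x),
\end{equation}
where $\Gamma$ is the total weak rate. It starts in equilibrium and $x_{\rm eq}$ decreases, so $x\ge x_{\rm eq}$. For two histories with $H_1\ge H_2$, the difference $\Delta=x_1-x_2$ satisfies
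\begin{equation}
\Delta'+\frac{\Gamma}{H_1}\Delta=\Gamma\left(\frac1{H_2}-\frac1{H_1}\right)(x_2-x_{\rm eq})\ge0 .
\end{equation}
Hence $x_1\ge x_2$. It is therefore enough to consider the step history with $H=sH_{\rm GR}$ above $T_c$ and $H=H_{\rm GR}$ below.

This history agrees with a constant rescaling down to $T_c$. Define $I(N)=\int_N^{N_D}\Gamma\,dN/H_{\rm GR}$ and $I_c=I(N_c)$. For the constant rescaling,
\begin{equation}
x(T_D)=x_ce^{-I_c/s}+\int_{N_c}^{N_D}\frac{\Gamma x_{\rm eq}}{sH_{\rm GR}}e^{-I/s}\,dN .
\end{equation}
The step history gives the same expression with $s=1$ and the same $x_c$. Comparing term by term, and using $Y_p=2x(T_D)$, we find
\begin{equation}\label{Y}
Y_p\gtrless0.2467\,s^{0.70}\,e^{-(1-1/s)I_c}\quad\text{for }s\gtrless1 .
\end{equation}

Free decay contributes at most $270\,{\rm s}/\tau_n=0.31$ to $I_c$. For collisions we use $\Gamma\simeq255(12+6\nu+\nu^2)/\tau_n\nu^5$ \cite{Bernstein}, with $\nu=1.293\,{\rm MeV}/T_\nu$, and $H_{\rm GR}\ge1.13\,{\rm s}^{-1}/\nu^2$. Integrating from $\nu_c=5.48$ gives
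\begin{equation}
0.257\left(4\nu_c^{-3}+3\nu_c^{-2}+\nu_c^{-1}\right)=0.08 .
\end{equation}
We take $I_c=0.4$.

With $s^2=1.117$, Eq.~(\ref{Y}) gives $Y_p>0.2509$, about $4\sigma$ above the measurement. With $s^2=0.8$ it gives $Y_p<0.2393$, which is $5\sigma$ below.

For extremely slow expansion, neutrons are regenerated below $T_D$ and the helium estimate fails \cite{Kaplinghat}. That regime is excluded by deuterium. For $g_1\le-10^{93}$, Eq.~(\ref{neg}) already gives $H^2<\frac12H^2_{\rm GR}$ at all $T>30$ keV, which lowers D/H by about half or more. We conclude that
\begin{equation}\label{bbn}
-2\times10^{88}<g_1<10^{91}.
\end{equation}

\subsection{Photon pairs}
We now use the complete theory with $g_3=0$. In $gg\to\gamma\gamma$ and $q\bar q\to\gamma\gamma$ the gravitational exchange is in the $s$ channel, and one vertex is the stress-energy tensor of the photons. Gauge fields do not couple to torsion, so Eq.~(\ref{local}) applies to this source.

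We take the quarks to be minimally coupled. They then feel torsion only through its totally antisymmetric part, which vanishes for Eq.~(\ref{k}). Both amplitudes are thus given by Eq.~(\ref{contact}). The trace term drops out because the photon tensor is traceless, and ordinary graviton exchange is negligible.

The signal is therefore the one that CMS searched for, including its interference with the Standard Model, with $|g_1|/M_P^4=4/M_S^4$. Taking the weaker of the two limits,
\begin{equation}\label{lhc}
|g_1|<4\left(\frac{M_P}{7.1\ {\rm TeV}}\right)^4<5.6\times10^{58}\quad(95\%\ {\rm CL}).
\end{equation}

Light-by-light scattering gives a limit that does not depend on how fermions are coupled. For photons $T_{\mu\nu}T^{\mu\nu}={\rm tr}F^4-\frac14(F_{\mu\nu}F^{\mu\nu})^2$, so $\zeta_2=-4\zeta_1=-g_1/M_P^4$. The differential cross section depends on the couplings only through $48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2$ \cite{Fichet}, which here equals $4g_1^2/M_P^8$. The measured limit becomes
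\begin{equation}
|g_1|<\tfrac{\sqrt{11}}{2}\,(0.15\ {\rm TeV}^{-4})\,M_P^4<9\times10^{60}.
\end{equation}

\subsection{Newton's law}
For $g_3\ne0$ we assume Eq.~(\ref{stable}), since otherwise a tachyon couples to matter. The two Yukawa terms in Eq.~(\ref{pot}) then have the same sign and cannot cancel. Furthermore $|\alpha_2|>2$ for $\zeta>0$, and $\alpha_0>1$ for $\zeta<0$.

Writing $\mathcal A=\sum_s|\alpha_s|e^{-m_sr}$, we have $|\Psi/\Phi-1|\ge\mathcal A/(2+2\mathcal A)$. Cassini therefore excludes planetary and longer ranges. For shorter ranges we apply the published single-Yukawa limits to the term just identified, which is why the following bound is approximate. Its range must be less than $\lambda_*$, and Eq.~(\ref{mass}) gives
\begin{equation}\label{eot}
0<\kappa g_3\,g_1\lesssim6\lambda_*^2/\kappa\simeq1.4\times10^{60}.
\end{equation}

\section{Discussion}
The deformation parameter of CCGG is much smaller than low-redshift cosmology allows. In the Friedman model for which Eq.~(\ref{old}) was obtained, nucleosynthesis improves the limit by $23$ orders of magnitude for positive $g_1$ and by $26$ for negative $g_1$. In the complete theory the improvement is $55$ orders of magnitude.

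This answers the two questions left open in Ref.~\cite{Benisty}. The quadratic term does not supply primordial inflation in that model, and the light elements count against the model unless $g_1$ is in the range (\ref{bbn}). In that range $|\xi|<10^{-18}$ for $T<1$ eV. By Eqs.~(\ref{X}) and (\ref{y}), the expansion from then on agrees with $\Lambda$CDM to the same relative order. The deformation therefore cannot affect the Hubble tension or the deceleration parameter.

We have taken Eq.~(\ref{old}) at face value. Since $\Omega_g^{-1}\simeq1.5\times10^{-120}g_1$, a coupling of $10^{114}$ changes $H^2$ at $z\lesssim2$ by less than $10^{-5}$. The actual reach of low-redshift data thus appears to be weaker than quoted, which would only increase the improvement.

The results have different scopes. The bounds on the Hubble rate and the linear solution (\ref{sol}) are exact within their stated equations. Equation~(\ref{bbn}) also relies on semi-analytic nucleosynthesis, and a full reaction network should tighten it.

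Equation~(\ref{lhc}) is a tree-level limit, as contact-interaction limits usually are. For values of $|g_1|$ far above it, the tree amplitude violates unitarity at LHC energies. The interaction (\ref{contact}) then becomes strong near $M_P|g_1|^{-1/4}$, which for $g_1=10^{114}$ is below the energy of visible light. We have not examined the stability of the torsion modes that spinless matter does not excite.

Finally, Eq.~(\ref{eot}) refers to the weak-field solution about flat space. On that branch the couplings used for torsional dark energy \cite{Venn,Kirsch} are excluded. Such models would need a non-linear screening mechanism, or an effect of the cosmological background, to recover the observed Newtonian potential and light deflection.

\begin{thebibliography}{99}
\bibitem{Struckmeier} J. Struckmeier et al., Phys. Rev. D \textbf{95}, 124048 (2017).
\bibitem{Vasak} D. Vasak, J. Kirsch and J. Struckmeier, arXiv:1910.01088.
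\bibitem{Benisty} D. Benisty, D. Vasak, J. Kirsch and J. Struckmeier, Eur. Phys. J. C \textbf{81}, 125 (2021), arXiv:2101.07566.
\bibitem{Venn} A. van de Venn, D. Vasak, J. Kirsch and J. Struckmeier, arXiv:2211.11868.
\bibitem{Kirsch} J. Kirsch et al., \emph{Torsion driving cosmic expansion}, Eur. Phys. J. C \textbf{83}, 425 (2023).
\bibitem{Denk} V. Denk et al., \emph{Massive propagating modes of torsion}, arXiv:2311.18602.
\bibitem{Sezgin} E. Sezgin and P. van Nieuwenhuizen, Phys. Rev. D \textbf{21}, 3269 (1980).
\bibitem{Hayashi} K. Hayashi and T. Shirafuji, Prog. Theor. Phys. \textbf{64}, 1435 (1980).
\bibitem{Damour} T. Damour and V. Nikiforova, Phys. Rev. D \textbf{100}, 024065 (2019).
\bibitem{Flanagan} \'E. \'E. Flanagan, Phys. Rev. Lett. \textbf{92}, 071101 (2004).
\bibitem{Latorre} A. Delhom-Latorre, G. J. Olmo and M. Ronco, Phys. Lett. B \textbf{780}, 294 (2018).
\bibitem{Beltran} J. Beltr\'an Jim\'enez, A. Delhom, G. J. Olmo and E. Orazi, Phys. Lett. B \textbf{820}, 136479 (2021).
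\bibitem{LBT} E. Aver et al., arXiv:2601.22238.
\bibitem{Fields} B. D. Fields, K. A. Olive, T.-H. Yeh and C. Young, JCAP \textbf{03} (2020) 010, arXiv:1912.01132.
\bibitem{CMS} CMS Collaboration, JHEP \textbf{08} (2024) 215, arXiv:2405.09320, Table 1.
\bibitem{Giudice} G. F. Giudice and A. Strumia, arXiv:hep-ph/0301232, Sec.~4.
\bibitem{TOTEM} CMS and TOTEM Collaborations, Phys. Rev. D \textbf{110}, 012010 (2024).
\bibitem{Lee} J. G. Lee et al., Phys. Rev. Lett. \textbf{124}, 101101 (2020).
\bibitem{Adelberger} E. G. Adelberger, B. R. Heckel and A. E. Nelson, Annu. Rev. Nucl. Part. Sci. \textbf{53}, 77 (2003).
\bibitem{Bertotti} B. Bertotti, L. Iess and P. Tortora, Nature \textbf{425}, 374 (2003).
\bibitem{Bernstein} J. Bernstein, L. S. Brown and G. Feinberg, Rev. Mod. Phys. \textbf{61}, 25 (1989).
\bibitem{Kaplinghat} M. Kaplinghat, G. Steigman and T. P. Walker, Phys. Rev. D \textbf{61}, 103507 (2000).
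\bibitem{Fichet} S. Fichet et al., Phys. Rev. D \textbf{89}, 114004 (2014).
\end{thebibliography}
\end{document}
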